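# Almost every convex polygon with at least seven sides computes at temperature 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which tile shapes support computation at temperature 1 in the polygonal tile assembly model. Gilbert, Hendricks, Patitz and Rogers proved that the regular $n$-gon is computationally universal for each $n\ge7$. We show that every convex polygon with at least seven sides is computationally universal, provided that its short diagonals generate a dense subgroup of the plane. The regular polygons are a special case. For each $n\ge7$, the universal convex $n$-gons contain an open set of full measure. The same method gives open sets of universal pentagons and hexagons. The density hypothesis cannot simply be deleted: we exhibit a convex octagon for which finiteness is decidable for directed systems that stay in a half-plane.

## 1 Introduction

In Winfree's abstract Tile Assembly Model [10], square tiles with glues on their edges attach one at a time to a growing structure. At temperature 1, one matching glue suffices for an attachment, so a tile cannot use its glues to combine information from two neighbors. Doty, Patitz and Summers [3] conjectured that directed systems of this kind cannot compute. Meunier and Regnault [8] confirmed this, using the pumping lemma of Meunier, Regnault and Woods [9].

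Other shapes can pass information by obstructing each other. Adapting the three-dimensional construction of Cook, Fu and Schweller [1], Fekete et al. [5] proved universality for every polyomino with at least three cells. Gilbert, Hendricks, Patitz and Rogers [6] proved it for regular polygons with at least seven sides, and for particular polygons with three to six sides. Their proof for regular polygons computes with roots of unity and uses separate gadgets for small $n$. To our knowledge, no result was known for general convex polygons.

This paper replaces regularity by a density condition that almost every convex polygon satisfies. All our bonds are half-turns about edge midpoints, so no symmetry or equality of side lengths is needed. Half-turns about boundary points also underlie the double-lattice packings of Kuperberg and Kuperberg [7]. The general plan of a grid, bit writers, bit readers and a zig-zag simulation comes from [1, 5, 6]. Our contribution is the geometry that supplies these parts for general convex polygons.

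Section 2 gives definitions and Section 3 states the results. Section 4 analyzes periodic paths, and Section 5 builds a grid from them. Section 6 finds the configuration that reads a bit, and Section 7 assembles the simulation. Section 8 treats the octagon.

## 2 Preliminaries

**Tiles and systems.** We use the polygonal TAM of [6], a case of the model of [2]. A tile type is a polygon with glues on some of its edges. Tiles may be translated and rotated, but not reflected. Two tiles *overlap* if their interiors meet. Non-overlapping tiles *bind* if they share a whole edge carrying complementary glues. A system consists of finitely many tile types and a finite seed assembly held together by bonds. At temperature 1, a tile may attach whenever it binds to a tile already present and overlaps none. A system is *directed* if it has exactly one terminal assembly.

We call $P$ *computationally universal* if, from a Turing machine $M$ and an input $w$, one can compute a directed temperature-1 system of shape $P$ that simulates $M$ on $w$. As in [5, 6], the simulation writes successive configurations in successive rows. In particular, we require that the terminal assembly lie in a half-plane and be finite exactly when $M$ halts on $w$.

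**Half-turns and paths.** Let $P$ be a convex polygon with $n\ge5$ vertices $v_0,\dots,v_{n-1}$ in counterclockwise order, no three collinear. Edge $i$ is $[v_i,v_{i+1}]$, and its midpoint is $m_i$. Let $\Lambda=\Lambda(P)$ be the additive group generated by the *short diagonals*
$$v_{i+2}-v_i=2(m_{i+1}-m_i).$$

For $\lambda\in\Lambda$, we call $P+\lambda$ a *positive* tile and $2m_0-P+\lambda$ a *negative* tile. Both inherit the numbering of the edges. A *step across edge $i$* rotates a tile by $\pi$ about the midpoint of that edge, and changes its sign. A *path* is a sequence of tiles joined by steps. It is *simple* if no two of its tiles overlap.

A *strip* of type $(j,k)$ is a bi-infinite path that leaves positive tiles across edge $j$ and negative tiles across edge $k$. Its *period* is $2(m_j-m_k)$. All these notions are affinely invariant.

## 3 Main Results and Outline of the Construction

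### 3.1 Main results

The first theorem replaces regularity by density.

**Theorem 1.** *Every convex polygon $P$ with at least seven sides for which $\Lambda(P)$ is dense in $\mathbb R^2$ is computationally universal.*

This contains Theorem 1 of [6]. For a regular $n$-gon, $\Lambda$ is invariant under rotation by $2\pi/n$. When $n\ge7$, the crystallographic restriction shows that $\Lambda$ is not discrete. Its closure therefore contains a line and a rotated copy of that line, and so is the plane.

The second theorem says that universality survives perturbation. It therefore also covers many polygons with discrete $\Lambda$, including a dense set of polygons with rational vertices. We regard the convex $n$-gons as an open subset of $\mathbb R^{2n}$.

**Theorem 2.** *For every $n\ge7$, all convex $n$-gons outside a relatively closed set of measure zero are computationally universal.*

With fewer sides we need a condition on the angles.

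**Theorem 3.** *Let $P$ be a convex pentagon or hexagon with two adjacent angles of sum less than $\pi$. If $\Lambda(P)$ is dense, then $P$ and all sufficiently small perturbations of $P$ are computationally universal.*

The last theorem shows that Theorem 1 needs some hypothesis beyond convexity. Let $O$ be the octagon with vertices $(\pm\frac12,\pm\frac32)$ and $(\pm\frac32,\pm\frac12)$. Here $\Lambda(O)=\mathbb Z^2$.

**Theorem 4.** *There is an algorithm that, given a directed temperature-1 system of shape $O$ whose terminal assembly lies in a half-plane, decides whether that assembly is finite. Hence $O$ is not computationally universal in the sense of Section 2.*

We do not determine the exceptional set in Theorem 2, and we do not know whether there are exceptions for large $n$. Theorem 4 does not address systems that leave every half-plane.

### 3.2 Outline

A bit reader is a path that forks into an upper and a lower branch above an earlier path, the bit writer. The writer can easily stop the lower branch. The difficulty is to stop the upper branch while the lower one passes in between. We do this with three strips. The lower branch and the writer are parallel strips that almost touch. The upper branch approaches them transversally, and its first tile that does not stay clear of the lower branch reaches through to the writer.

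## 4 Convex Tile Analysis With Linear Functionals

Let $f$ be a nonzero linear functional. Let $a_1\ge\dots\ge a_n$ be its values at the vertices of $P$, and put $w_f=a_1-a_n$. The image of a tile under $f$ is an interval of length $w_f$. A step across edge $i$ shifts this interval by
$$\pm\bigl(2f(m_i)-a_1-a_n\bigr),$$
where the sign is that of the tile being left. The shift is at most $w_f$.

**Observation 1.** *If every two consecutive steps of a path have total shift at least $w_f$, the path is simple.*

Indeed, all shifts are then nonnegative. Tiles two or more steps apart are separated by $f$, and consecutive tiles are separated by their common edge.

Call edge $j$ *$f$-maximal* if $m_j$ maximizes $f$ among the midpoints, and define *$f$-minimal* likewise. By convexity, the endpoints of an $f$-maximal edge have values $a_1,a_2$, and those of an $f$-minimal edge have values $a_{n-1},a_n$. A path is *$f$-extreme* if it leaves positive tiles across $f$-maximal edges and negative tiles across $f$-minimal edges.

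**Lemma 1.** *An $f$-extreme path is simple. If it is bi-infinite, every level line of $f$ meets the union of its tiles in a single segment.*

*Proof.* The shifts alternate between $a_2-a_n$ and $a_1-a_{n-1}$, whose sum is at least $w_f$. The intervals of two consecutive tiles intersect exactly in the image of their common edge. So a level line that meets both tiles meets that edge. ∎

An extreme strip therefore divides the rest of the plane into two *sides*. A tile that does not overlap it lies on one side. Moving the tile along a level line of $f$, toward that side, never creates an overlap.

**Basic strips.** The midpoints $m_i$ are in strictly convex position. Rotate $f$ through a full turn and record the $f$-extreme type $(j,k)$. If both indices must change at once, change them one at a time, and choose the second half of the list to consist of the reversals of the first half. This gives a cyclic list of $2n$ *basic* types. Their periods $\tau_0,\dots,\tau_{2n-1}$ have the following properties.

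* Their directions are distinct and in counterclockwise order, and $\tau_{a+n}=-\tau_a$. Indeed, the periods run around the boundary of $2(H-H)$, where $H$ is the convex hull of the midpoints.
* Consecutive types are extreme for a common functional. A path that switches between them is therefore simple.
* They generate $\Lambda$, since the differences $\tau_{a+1}-\tau_a$ are the short diagonals and their negatives.

A strip is *strict* if its type is the only $f$-extreme type for some $f$. Strict strips are basic. For every $f$, a small generic perturbation of $f$ selects an $f$-extreme type that is strict.

Finally, call edges $j,k$ *apart* if $2f(m_j-m_k)\ge w_f$ for some $f$. By the separation theorem, this holds exactly when no chord of $P$ parallel to $m_j-m_k$ is longer than $2|m_j-m_k|$. By Observation 1, a strip of type $(j,k)$ is then simple. It remains simple if it switches at some tile to an $f$-extreme basic type.

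## 5 Grid Construction

This section does not use density. Fix basic strips $S_0,S_1$ through $P$ with periods $\tau_0,\tau_1$, and take these periods as the coordinate vectors. The translates of $S_0$ and $S_1$ by $\mathbb Z^2$ are the horizontal and vertical *lanes*.

Call a simple polygonal curve *admissible* if its finitely many segments are positive rational multiples of basic periods, with consecutive segments using consecutive periods. The first and last segments may be rays.

After magnification by a suitable large integer, an admissible curve is followed by a simple path, obtained by running through the prescribed number of periods on each segment. Adjacent segments cause no overlap by Lemma 1, and nonadjacent segments are far apart. This remains true if the numbers of periods are changed by bounded amounts.

**Lemma 2.** *For every basic strip $S$ and every $\lambda\in\Lambda$, some simple path agrees with $S$ up to one tile and with $S+\lambda$ from a later tile on.*

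*Proof.* For this proof, number the periods so that $S$ has period $\tau_0$. Start with a ray in direction $\tau_0$, and append the segments
$$\tau_1,\dots,\tau_{n-1},\ -\tau_0,\ \tau_{n-1},\dots,\tau_1.$$
Append a long segment in direction $\tau_0$, then
$$-\tau_{n-1},\dots,-\tau_1,\ -\tau_0,\ -\tau_1,\dots,-\tau_{n-1},$$
and then a ray in direction $\tau_0$. The first detour ascends, the second descends, and they are far apart, so the curve is admissible. Its total displacement is a multiple of $\tau_0$. Write $\lambda=\sum_{a=0}^{n-1}c_a\tau_a$ with integers $c_a$. Magnify the curve, and add $c_a$ periods to one segment of direction $\tau_a$ for each $a$. ∎

**Lemma 3.** *(a) Consider a simple rectilinear curve with corners in $\mathbb Z^2$, whose segments are sufficiently long and whose nonadjacent segments are sufficiently far apart. It is followed by a simple path that runs along lanes except in bounded neighborhoods of the corners. The bounds depend only on $P$.*

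*(b) Suppose that finitely many half-strips, each using two edges that are apart, leave a bounded region in distinct directions. Far from that region they can be rerouted, without new overlaps, to leave a sufficiently large square along lanes at prescribed, widely separated points in the same cyclic order.*

*Proof.* (a) To turn from one lane direction to another, pass through the intermediate basic periods. Then use Lemma 2, far along the outgoing half-strip, to move onto the lane through the corner. This gives finitely many corner pieces. Translate them by $\mathbb Z^2$ and join them along lanes.

(b) First switch each half-strip, far out, to a basic type. Continue the resulting rays by disjoint smooth curves that end in horizontal rays. Approximate these curves by disjoint admissible curves, using a fine zigzag in the directions $\tau_a,\tau_{a+1}$ wherever the tangent lies between them. After magnification we obtain paths ending in translates of $S_0$ that are as far apart as we please.

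Any translate $S_0+\lambda$ can be brought onto a lane inside a corridor whose width depends only on $P$. Write $-\lambda$ as a sum of basic periods, and apply Lemma 2 for one summand at a time, at widely separated places. After each summand, use shifts by $\pm\tau_1$ to return to within distance 1 of the original line. Only finitely many different detours occur, so the width is bounded.

Once all ends are on lanes, part (a) leads them to the prescribed points. ∎

We also need a way to branch.

**Lemma 4.** *There are three half-strips that start at $P$, have distinct directions, use edges that are apart, and do not overlap except in their common first tile.*

*Proof.* Choose $m_i,m_j,m_k$ spanning a triangle of maximum area, and let $f_i,f_j,f_k$ be the barycentric coordinates. Each has absolute value at most 1 at every midpoint.

We first show that $i$ and $j$ are apart. Let $c(y)$ be the length of the chord of $P$ at level $f_k=y$, in units of $|m_i-m_j|$. Then $c$ is concave and $c(0)=1$. Let $y$ be the least level at which $c$ is maximal. It lies between the second lowest and second highest vertex levels, so $|y|\le1$.

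If $-y$ is also a level of $P$, concavity gives $c(y)\le2$. This covers the case $y\le0$, and the case in which edge $i$ or edge $j$ reaches level $y$.

Otherwise, let $i',j'$ be the edges containing the ends of the chords just below level $y$, on the sides of $m_i,m_j$ respectively. The maximum of $f_i$ on $P$ is attained on edge $i$, so $f_i$ does not increase upward along edge $i'$. At $m_{i'}$ we have $f_i\le1$ and $f_k\le1$. Hence the line of $i'$ meets level 1 at a point with $f_i\le1$. Likewise, the line of $j'$ meets level 1 at a point with $f_j\le1$, that is, with $f_i\ge-1$. The lines are thus at most 2 apart at level 1. They diverge upward because $c$ increases up to $y$, so again $c(y)\le2$.

By symmetry, all three pairs are apart. Take the half-strips from $P$ of types $(i,j)$, $(j,k)$ and $(k,i)$. It suffices to compare the first two.

Tiles of the same sign, one from each, differ by $2r(m_i-m_j)-2r'(m_j-m_k)$ with $r\ge1$ and $r'\ge0$. If $r+r'=1$, they do not overlap because $i,j$ are apart. Otherwise their $f_j$-intervals are shifted by at least 4. This suffices, since the width of $P$ in any direction is at most twice that of its midpoints.

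The tiles $P+2a$ and $2b-P$ overlap exactly when $b-a$ is interior to $P$. For our tiles of opposite signs, $b-a$ has barycentric coordinates
$$(-r,\ 1+r+r',\ -r')\qquad\text{or}\qquad(1+r,\ -r-r',\ r'),$$
where $r,r'\ge0$, and $r'\ge1$ in the second case. Suppose this point were interior. Taking a convex combination with $m_i$ and $m_k$ would show that $m_j$ is interior in the first case, and that $m_k+m_i-m_j$ is interior in the second. The first is absurd. For the second, either level 1 supports $P$, or it is halfway between the two highest vertices and $c(1)\le\frac12\max c\le1$. Either way the point is not interior. ∎

We call this configuration a *fork*.

## 6 Bit-reading Gadgets

**Definition 1.** A *crossing* consists of a strict strip $L$, a translate $W=L-s$ with $s\in\Lambda$, and a strict strip $U$ that is not parallel to $L$. The strip $U$ has consecutive tiles $A,B$ with the following properties, where $U_A$ is the half of $U$ that ends at $A$ and does not contain $B$.

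1. $W$ and $U_A$ are at positive distance from $L$, on opposite sides of it.
2. $B$ overlaps a tile of $W$.

We find crossings by inscribing $P$ in a suitable parallelogram. The coordinates in this section are unrelated to those of Section 5.

**Definition 2.** A *frame* for $P$ is a system of affine coordinates $(x,y)$ with the following properties, where $\xi=x-y$.

* **(F1)** $P\subseteq[0,1]^2$, and $o=(0,0)$ and $\kappa=(1,1)$ are vertices of $P$.
* **(F2)** $P$ has a horizontal edge, of length $\gamma$, and a vertical edge, of length $\delta$, each with an endpoint in $\{o,\kappa\}$.
* **(F3)** Neither boundary arc between $o$ and $\kappa$ has exactly two edges.
* **(F4)** Some midpoint satisfies $2|\xi(m_i)|>\gamma+\delta$.

### 6.1 Existence of a frame

**Lemma 5.** *$P$ has a frame if $n\ge7$. It also has one if $n\ge5$ and two adjacent angles have sum less than $\pi$.*

*Proof.* Let $\theta_i\in(0,\pi)$ be the exterior angle at $v_i$, so that $\sum\theta_i=2\pi$. Call a run of consecutive vertices *heavy* if its exterior angles have sum greater than $\pi$.

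*Case 1: some inclusion-minimal heavy run has $r$ vertices, with $r\ne3$ and $r\le n-3$.* This includes the second assertion, where $r=2$.

Let the run go counterclockwise from $\kappa$ to $o$. It spans $r-1\ne2$ edges. The other arc, from $o$ to $\kappa$, has at least four edges and turns through less than $\pi$. Choose coordinates in which $o=(0,0)$, $\kappa=(1,1)$, the first edge of this arc is horizontal and its last edge is vertical.

By minimality, the turning reaches $\pi$ when the angle at either $o$ or $\kappa$ is included. So $\kappa$ is a highest point of $P$ and $o$ is a leftmost point. This gives (F1)–(F3).

The arc contains the vertices $(\gamma,0)$ and $(1,1-\delta)$, where $\xi$ equals $\gamma$ and $\delta$. It has another vertex between them, at which $\xi>\min(\gamma,\delta)$ by convexity. The two largest vertex values of $\xi$ therefore have sum greater than $\gamma+\delta$, which gives (F4).

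*Case 2: there is no such run, and $n\ge7$.* Now every heavy run of at most $n-3$ vertices contains a heavy triple. A triple with angle sum less than $\pi$ has a heavy complement, and so is disjoint from some heavy triple.

Any two heavy triples intersect. Since $n\ge7$, their middle vertices lie among three consecutive vertices, say $v_{-1},v_0,v_1$. Thus every heavy triple contains $v_0$, and so every triple containing $v_0$ has angle sum at least $\pi$. In particular,
$$\theta_0+\theta_1+\theta_2\ge\pi,\qquad \theta_{-2}+\theta_{-1}+\theta_0\ge\pi.$$
These inequalities say that $v_0$ is a point of $P$ farthest from the line of each of the edges $2,\dots,n-3$. Edges $2,3,4$ are among them.

Put $v_0$ at the origin, and let $p_{ab}=\det(v_a,v_b)$, which is positive for $0<a<b<n$. The Plücker identity
$$p_{24}p_{35}=p_{23}p_{45}+p_{25}p_{34}$$
shows that $p_{35}>p_{23}$ or $p_{24}>p_{45}$. Take $o=v_0$, and take $\kappa=v_3$ in the first case and $\kappa=v_4$ in the second. Make the two edges at $\kappa$ vertical and horizontal. Then (F1) and (F2) hold, and both arcs have at least three edges.

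The functional $\xi$ is proportional to $\det(\cdot,\kappa)$. If $\kappa=v_3$, condition (F4) for $m_4$ reads $p_{34}+p_{35}>p_{23}+p_{34}$. If $\kappa=v_4$, condition (F4) for $m_2$ reads $p_{24}+p_{34}>p_{34}+p_{45}$. In each case this is the inequality we have. ∎

### 6.2 From a frame to a crossing

**Lemma 6.** *If $P$ has a frame and $\Lambda$ is dense, then $P$ has a crossing.*

*Proof.* Every tile $Z$ lies in a unit box and has vertices at the lower left and upper right corners of that box. Call the lower left corner $(Z_x,Z_y)$ its *position*. A step across edge $i$ changes the position by $\pm(2m_i-\kappa)$. For the vertical edge in (F2), the change is $\pm(1,1-\delta)$.

Let $L$ be a strict $\xi$-extreme strip, with period $t$. Then $t_x>t_y$. Call the side of $L$ toward which $\kappa$ points the *upper* side.

*Claim. If $s$ is sufficiently close to $\kappa$ and $s_y>1$, then $L-s$ lies on the lower side of $L$, at positive distance.*

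Measure chords parallel to $\kappa$ in units of $|\kappa|$. By (F1), the chord of $P$ at level $\xi=c$ has length at most $1-|c|$.

Consider the $\xi$-maximal edge used by $L$, with endpoint values $a_1\ge a_2$. By (F3), either this edge is $[o,\kappa]$ or $a_2>0$. In the first case, the two tiles sharing it have the same box. In the second case, every chord through this edge of the union of the two tiles is as long as the chord of $P$ at level $a_2$. For $a_1>a_2$, this is because the two triangular tips form a parallelogram. For $a_1=a_2$, the chord is the edge itself. These chords are therefore shorter than 1. The same applies to the $\xi$-minimal edge.

Thus all chords of $L$ have length at most 1, with equality only along the diagonals of its boxes. So $L-\kappa$ lies on the lower side, and a tile $Z$ of $L$ touches $Z'-\kappa$, for $Z'\in L$, only if $Z$ and $Z'$ have the same box. For such pairs, $s_y>1$ separates $Z$ from $Z'-s$. By periodicity, all other pairs stay uniformly separated for $s$ near $\kappa$. This proves the claim.

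The hypotheses are preserved when we exchange $x$ with $y$ and reverse $L$. So there are two cases.

*Case 1: $t_x>0>t_y$.* Along $L$, of type $(j,k)$, the $\xi$-value of the position increases alternately by $2\xi(m_j)\ge0$ and $-2\xi(m_k)\ge0$. By (F4), some step increases it by more than $\gamma+\delta$. Cut $L$ at that step. Let $Z$ have the largest $x$-coordinate in the earlier half, and let $Z'$ have the largest $y$-coordinate in the later half. Then
$$(Z'_x-Z_x)+(Z_y-Z'_y)>\gamma+\delta.$$
By the symmetry, we may assume that $Z_y-Z'_y>\delta$. The open quadrant
$$Q=\{x>Z_x+1,\ y>Z'_y+1\}$$
misses $L$ and lies on its upper side.

Give $B$ the sign for which the step across the vertical edge is $+(1,1-\delta)$, and let $A$ be the result of that step. Let $z$ be a short vector pointing from the lower left corner of $B$ into its interior, and let $\eta>0$ be small. Ignoring $\Lambda$ for the moment, set
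$$(B_x,B_y)=(Z_x+\eta,\ Z_y-\eta-z_y),\qquad s=(1-\eta-z_x,\ 1+\eta).$$
The upper right vertex of $Z-s$ is $(B_x,B_y)+z$, which is interior to $B$. The position of $A$ is
$$(Z_x+1+\eta,\ Z_y+1-\delta-\eta-z_y),$$
which lies in $Q$. These conditions and those of the claim are open. By density we can keep them while making $s\in\Lambda$ and making $B$ a positive or negative tile, as required.

Let $U$ be a strict $x$-extreme strip through $B$ and $A$. Its $x$-maximal edge contains $\kappa$, and its $x$-minimal edge contains $o$. So every step of $U$ is nonnegative in both coordinates. Hence $U_A$ stays in a closed quadrant contained in $Q$, and $U$ is not parallel to $L$. This is a crossing.

*Case 2: $0\ge t_x>t_y$.* Put $f(x,y)=-t_yx+t_xy$. Then $f(t)=0$ and $f(\kappa)>0$, and $f$ is increasing in $x$ and nonincreasing in $y$. Choose $s\in\Lambda$ near $\kappa$ with $s_x<1<s_y$. Then $0<f(s)<f(\kappa)$.

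If the vertical edge contains $\kappa$, both its endpoints have $f\ge f(\kappa)$. If it contains $o$, both have $f\le0$. By the formulas for the shifts in Lemma 1, a strict $f$-extreme strip $U$ therefore has a step from a tile $B$ to a tile $A$ with shift $\sigma\ge f(\kappa)>f(s)$.

Let $h$ be the maximum of $f$ on $L$. Translate $U$ so that the minimum of $f$ on $A$ is $h+\eta$, where $0<\eta<\sigma-f(s)$. Then $U_A$ lies in $\{f\ge h+\eta\}$, on the upper side of $L$. The level $h-f(s)$ contains a vertex of $L-s$ and passes through the interior of $B$. Slide $U$ parallel to $t$ until that vertex is interior to $B$. The conditions are again open, so density gives a crossing. ∎

## 7 Turing Machine Simulation

**Lemma 7.** *If $P$ has a crossing, then $P$ is computationally universal.*

*Proof.* We return to the coordinates of Section 5.

**Separating the ends.** Let $L$ have period $\tau_a$. Of its two neighbors in the list of basic periods, let $\tau'$ be the one pointing to the side containing $W$. Far beyond the tile that $B$ overlaps, let $W$ switch to period $\tau'$.

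Both types are extreme for a common functional $g$, and $g(\tau'-\tau_a)=0$. Each later tile of $W$ has been moved by a nonnegative multiple of $\tau'-\tau_a$. By the remark after Lemma 1, it still does not overlap $L$. Treat the other end of $W$ in the same way. The five ends of $L$, $W$ and $U_A$ now have distinct directions.

**One site.** We describe a drawing, to be magnified by a large integer and realized by Lemma 3. Put the crossing in $[-2,2]^2$. The ends of $L$ leave at $(\pm2,1)$, those of $W$ at $(\pm2,-1)$, and that of $U_A$ at $(0,2)$. Lead the other end of $U$ to $(0,-2)$. Inside the square, this end need only avoid the rest of $U$, because it will never be present together with $L$ or $W$.

The two *writers* join $(-9,-6)$ to $(9,-6)$ and can be grown in either direction.

* Writer 0 passes through $(-3,-6)$, $(-3,-1)$, the path $W$, $(3,-1)$ and $(3,-6)$.
* Writer 1 passes through $(-5,-6)$, $(-5,1)$, $(-4,1)$ and $(-4,-6)$.

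The *reader* enters at $(-9,1)$ and reaches a fork in a small square around $(-7,1)$.

* Its lower branch runs along $y=1$, through $L$, to $(9,1)$.
* Its upper branch passes through $(-7,4)$, $(0,4)$, the path $U$, $(0,-4)$, $(6,-4)$ and $(6,1)$, and ends at $(9,1)$.

If writer 0 is present, the upper branch stops at $A$, since $B$ overlaps $W$. The lower branch overlaps neither the writer nor this stub, so it completes.

If writer 1 is present, it occupies part of the lane of the lower branch, which therefore stops near $(-5,1)$. The upper branch overlaps neither the writer nor this stub, so it completes.

Both branches end at the same tile location. The mirror image of the drawing gives a westbound reader. It uses the same crossing and fork, since only the roles of their ends change.

**Rows.** Place sites at the points $(30i,30r)$ with $i,r\ge0$, using the mirror drawing in odd rows. We may assume that $M$ has a one-way infinite tape. Encode each tape cell by a block of sites, recording its symbol, the state if the head is present, and whether it is the first or last cell. A path from a single seed tile writes the initial configuration in row 0 from east to west, and then climbs to the first reader.

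An eastbound pass treats a block as follows, with heights measured relative to its row.

1. It runs through the readers of the block along $y=1$.
2. Ten units beyond the center of the last site, it climbs to $y=10$. It returns to ten units before the center of the first site.
3. It climbs to $y=24$ and runs east through the writers of the block above.
4. Fifteen units beyond the center of the last site, it descends to $y=1$.

After step 3 for the last cell, it writes one more blank block, which becomes the last cell. It then climbs to $y=31$ and starts a westbound pass. Westbound passes are mirror images, except that they add no cell. The wires described are disjoint.

A pass copies each cell, except that it performs the transition of $M$ when the head is to move in the direction of the pass. It stops on reading a halting state. This requires only a finite control, and $M$ makes at least one move in every two passes.

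**Tile types.** The construction uses translates of finitely many finite pieces. Make one tile type for each tile of each piece and each control state. Each type other than the seed has one input glue, used as an input by no other type. Its complement appears on the edge with the same number of each intended predecessor. This forces the half-turn attachment. Input edges are always covered by their predecessors, so nothing attaches to them.

Let $\alpha$ be the intended main path together with its stubs. Its tiles do not overlap. Each output glue of a tile of $\alpha$ either calls for the next tile of $\alpha$, or calls for a tile that overlaps a writer. That writer lies earlier on the main path, so it is present in every assembly sequence before the glue appears. By induction, every producible assembly is contained in $\alpha$, and every proper producible subassembly can grow. Thus the system is directed, with terminal assembly $\alpha$.

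The assembly $\alpha$ lies in a half-plane and is finite exactly when $M$ halts. The pieces are specified by finitely many words of edge numbers depending only on $P$. So the system is computable from $M$ and $w$, whatever the coordinates of $P$ are. ∎

*Proof of Theorems 1, 2 and 3.* Lemmas 5, 6 and 7 give Theorem 1 and the assertion about $P$ itself in Theorem 3.

Having a crossing is an open condition on the vertices. To see this, keep fixed the integer combinations of short diagonals that locate $L$, $W$ and $U$. Strictness, non-parallelism and the overlap persist under small perturbations. The positive distances persist too, because $L$ and $W$ have a common period and $U_A$ recedes linearly from $L$. This completes Theorem 3.

Finally, write $v_4-v_2=a(v_2-v_0)+b(v_3-v_1)$. For almost every $P$, the numbers $1,a,b$ are rationally independent, and then $\Lambda$ is dense by Kronecker's theorem. So for $n\ge7$, the open set of polygons with a crossing has full measure. This proves Theorem 2. ∎

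## 8 An Octagon Which Cannot Compute in a Half-plane

We show that tiles of shape $O$ cannot block each other across a path. We then use rightmost paths and visibility rays, techniques developed for square tiles in [8, 9] and the work cited there. For ultimately periodic paths of square tiles, see also [4].

Edges of $O$ of equal length are related by its rotational symmetries. Treating the four rotations of a tile type as separate types, we may assume that all tiles are translates of $O$ centered in $\mathbb Z^2$. We use the same letter for a tile and its center.

Let $\|\cdot\|$ be the norm with unit ball $2O$. Bound tiles differ by a *move*, that is, by one of $(\pm3,0)$, $(0,\pm3)$, $(\pm2,\pm2)$. Moves have norm 1. Two tiles overlap exactly when their difference has norm less than 1, which for integer vectors means
$$|x|,|y|\le2,\qquad |x|+|y|\le3.$$

**Lemma 8.** *Let $a,c,p,q$ be pairwise non-overlapping tiles. Suppose that $q-p$ and $b-a$ are moves, and that $b$ overlaps $c$. Then the segments $ac$ and $pq$ are disjoint.*

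*Proof.* The vector $c-a$ satisfies $|x|,|y|\le5$ and $|x|+|y|\le7$. By symmetry, $p=0$ and $q$ is $(3,0)$ or $(2,2)$. Suppose the segments meet. They cannot be collinear, since that would give $\|c-a\|\ge3$. So $a$ and $c$ are strictly on opposite sides of the line $pq$.

Let $q=(3,0)$. One of $a,c$ has $|y|=h\in\{1,2\}$. It overlaps neither $p$ nor $q$, so up to reflection it has $x\le h-4$. The other point must then have $1\le x\le3$, which forces $|y|\ge3$. Their $\ell^1$ distance is at least $(5-h)+(h+3)=8$, a contradiction.

Let $q=(2,2)$, and use the coordinates $u=x+y$ and $v=y-x$, which have equal parity. Now $q=(4,0)$. Overlap means $|u|,|v|\le3$ and $|u|+|v|\le4$, while $c-a$ satisfies $|u|,|v|\le7$ and $|u|+|v|\le10$. One of $a,c$ has $|v|=h\in\{1,2,3\}$, and up to reflection it has $u\le h-6$. The other has $1\le u\le4$, which forces $|v|\ge4$. Their $\ell^1$ distance in these coordinates is at least $(7-h)+(h+4)=11$, a contradiction. ∎

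A *chain* is a sequence of pairwise non-overlapping tiles, each binding to the next. A *ray* will mean a downward vertical ray with abscissa in $\mathbb Z+\frac14$. A tile *avoids* a ray if its interior misses it.

Suppose that an infinite chain $\pi=\pi_0\pi_1\cdots$ avoids a ray $\ell$ starting on the boundary of $\pi_0$. Let $\Gamma(\ell,\pi)$ be the curve that comes up $\ell$, goes straight to the center of $\pi_0$, and then joins the successive centers. It is simple and divides the plane into a left and a right side.

**Lemma 9.** *Let $c$ be a tile on the left of $\Gamma=\Gamma(\ell,\pi)$ that does not overlap $\pi$. Let $b-a$ be a move. Suppose that $a,b,c$ avoid $\ell$, that $a$ does not overlap $c$, and that $b$ does not overlap $\pi_0$. Suppose also that either*

* *$a$ is on the right of $\Gamma$ and does not overlap $\pi$, or*
* *$a\in\pi$ and the segment $ab$ leaves $\Gamma$ to the right.*

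*Then $b$ does not overlap $c$.*

*Proof.* Suppose it does. Apart from the midpoint of $ab$, the broken line $abc$ lies in the interiors of the three tiles. So it misses $\ell$ and the segment from $\ell$ to $\pi_0$, except at its start if $a=\pi_0$.

Every point $z$ of the triangle $abc$ satisfies
$$\|z-a\|+\|z-c\|\le1+\|b-c\|<2.$$
Hence the triangle contains no center of $\pi$ other than possibly $a$. A segment $pq$ of $\pi$ not incident with $a$ misses $ac$ by Lemma 8, so it crosses the broken line an even number of times.

A segment $ap$ of $\pi$ meets $ab$ only at $a$. It cannot meet $bc$, since the triangle inequality would then give
$$2\le\|a-b\|+\|p-c\|\le\|a-p\|+\|b-c\|<2.$$

The broken line starts into the right side and crosses $\Gamma$ an even number of times. So $c$ is on the right, a contradiction. ∎

*Proof of Theorem 4.* Let $\alpha$ be the terminal assembly. Call a chain *producible* if it starts in the seed and its other tiles do not overlap the seed. By directedness, all tiles of producible chains belong to $\alpha$. We show that if $\alpha$ is infinite, there is an ultimately periodic infinite producible chain.

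By König's lemma there is an infinite producible chain. After a symmetry of the square, we may assume that some such chain $\pi$ is unbounded to the east, and that every such chain is bounded below in each vertical strip of finite width. This is immediate from the half-plane hypothesis unless the boundary of the half-plane is parallel to an axis and every chain is bounded along that axis. In that case, take the inward normal as east.

A *cut* of $\pi$ is a tile $\pi_i$ outside the seed, together with a ray $\ell$ starting on its boundary. We require that the seed and $\pi$ avoid $\ell$, and that the *past*, meaning the seed and the earlier tiles, lie on the left of $\Gamma(\ell,\pi_{\ge i})$.

*There are cuts arbitrarily far east.* On each line with abscissa in $\mathbb Z+\frac14$ east of the seed, take the ray down from the lowest point of $\pi$. Fix one such ray $\ell$, and take another, $\ell'$, farther east and starting on a later tile. The past of that tile is connected to $\ell$ without crossing the curve of $\ell'$. A horizontal segment far below joins $\ell$ to the left side of $\ell'$. So $\ell'$ gives a cut.

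Given a cut $(\pi_i,\ell)$, consider all infinite chains that start with $\pi_i$ and avoid $\ell$, ignoring the past. Order them lexicographically, preferring sharper right turns and breaking ties by a fixed order of the types. By compactness there is a first one, $\rho$, which we call *rightmost*. Up to translation, it depends only on the type of $\pi_i$ and the offset of $\ell$. There are finitely many such *states*.

*The chain $\rho$ does not overlap the past, and it stays in the closed right side of $\Gamma(\ell,\pi_{\ge i})$.* Follow $\rho$ tile by tile. As long as it has not overlapped the past, its tiles are producible. Each of them therefore either belongs to $\pi$ or overlaps no tile of $\pi$. If $\rho$ leaves $\pi$, it leaves to the right, and Lemma 9 prevents an overlap with the past until it returns to $\pi$. If it returns, replace the bypassed part of $\pi$ by this part of $\rho$. This only shrinks the right side, so the argument can be repeated.

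Thus $\pi^*=\pi_{<i}\rho$ is producible. It is unbounded to the east. Otherwise a whole eastern half-plane would lie on the right of $\Gamma(\ell,\rho)$, being joined to the right side of $\ell$ far below. But that half-plane contains points on the left of $\Gamma(\ell,\pi_{\ge i})$, and these remain on the left.

So $\pi^*$ has infinitely many later cuts, all with $\ell$ on their left. At any of them, the preceding argument shows that the rightmost continuation does not overlap the past and stays in the closed right side. Each of its tiles belongs to $\pi^*$ or has its whole interior on the right, so it also avoids $\ell$. By the choice of $\rho$, this continuation is the rest of $\pi^*$. Two of these cuts, at different tiles, have the same state. The corresponding tails of $\pi^*$ are translates of each other, so $\pi^*$ is ultimately periodic.

The algorithm searches in parallel for a finite producible terminal assembly and for an ultimately periodic infinite producible chain. A proposed chain of the latter kind can be checked in finite time, since its period is a nonzero integer vector. Exactly one search succeeds. If $O$ were computationally universal, this would decide the halting problem. ∎
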